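\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Sharp codegree thresholds for covering $3$-graphs by $K_4$ and $K_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_2(n,F)$ be the largest minimum codegree of an $n$-vertex $3$-graph in which some vertex lies in no copy of $F$. Falgas-Ravry and Zhao proved that $c_2(n,K_4)=\lfloor (2n-5)/3\rfloor$ for $n>98$. We determine $c_2(n,K_4)$ for every $n$: their formula fails precisely for $n=5,8,11$. We prove a stability theorem with a best possible codegree condition, of order $9n/14$. We also show that the threshold for covering all but one vertex by copies of $K_4$ is $3n/5+O(1)$, with bounds that differ by at most $1$. Finally we prove that $c_2(n,K_6)=\lfloor(8n-17)/9\rfloor$ for all $n\ge1140$.
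\end{abstract}

\section{Introduction}
\subsection{Notation}
We write $ab$ and $abc$ for $\{a,b\}$ and $\{a,b,c\}$. Let $G=(V,E)$ be a $3$-uniform hypergraph, or \emph{$3$-graph}, on $n$ vertices. The \emph{codegree} of a pair is the number of edges containing it, and $\delta_2(G)$ is the smallest codegree in $G$. The \emph{link graph} $G_x$ of a vertex $x$ has vertex set $V\setminus\{x\}$ and edge set $\{ab: xab\in E\}$. The symbol $K_t$ always denotes the complete $3$-graph on $t$ vertices. In a graph, $\Gamma(v)$ is the neighbourhood of $v$, and a \emph{$t$-clique} is a set of $t$ pairwise adjacent vertices.

It will be convenient to count non-edges. For distinct $a,b\in V$ put
\[D(a,b)=\{v\in V\setminus\{a,b\}: abv\notin E\},\qquad \df(G)=\max_{a\ne b}|D(a,b)|=n-2-\delta_2(G).\]
We call $\df(G)$ the \emph{deficiency} of $G$. Deleting vertices never increases it.

\subsection{The problem}
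A vertex of $G$ is \emph{covered} by a $3$-graph $F$ if it belongs to a copy of $F$ in $G$. The \emph{covering codegree threshold} of $F$ is
\[c_2(n,F)=\max\{\delta_2(G): |V(G)|=n\text{ and some vertex of $G$ is not covered by }F\},\]
and its \emph{covering codegree density} is $c_2(F)=\lim_{n\to\infty}c_2(n,F)/n$. We define $c_2^*(n,F)$ in the same way, but require at least two uncovered vertices. Thus $c_2^*(n,F)$ is the threshold for covering all but at most one vertex. We study these functions when $F$ is complete.

\subsection{Motivation and related work}
Covering lies between the Tur\'an problem, which asks for one copy of $F$, and the tiling problem, which asks for disjoint copies containing every vertex. For $K_4$, Czygrinow and Nagle~\cite{CN} conjectured that the codegree threshold for a single copy is $(1/2+o(1))n$, while the tiling threshold is $3n/4+O(1)$ (see Keevash and Mycroft~\cite{KM}).

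Covering thresholds arose in the work of Han, Zang and Zhao~\cite{HZZ} on tilings. The codegree version was studied by Falgas-Ravry and Zhao~\cite{FZ}, whose paper is our starting point; we quote its arXiv version. Their main theorem is that $c_2(n,K_4)=\lfloor(2n-5)/3\rfloor$ for $n>98$. They described the extremal configurations for $n>998$, using a stability theorem valid when $\delta_2(G)\ge(2/3-1/429)n$. They asked for the threshold for covering all but a fixed number of vertices, and sketched a proof that $c_2^*(n,K_4)\le(2/3-c)n$ for some $c>0$. They also asked about larger complete $3$-graphs, and showed that $6/7\le c_2(K_6)\le 9/10$.

Since then, Yu, Hou, Ma and Liu~\cite{YHML} have determined $c_2(n,F)$ when $F$ is $K_4$ or $K_5$ with an edge removed. Han, Lo and Sanhueza-Matamala~\cite{HLS} treated tight cycles, and Falgas-Ravry, Markstr\"om and Zhao~\cite{FMZ} treated the vertex-degree problem.

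Our arguments are related to \emph{books} in graphs, that is, families of triangles sharing an edge. Books in graphs of large minimum degree were studied by Erd\H os, Faudree and Gy\H ori~\cite{EFG}; see also~\cite{BN}. The only external result needed in the proofs of our theorems is the following.

\begin{theorem}[Andr\'asfai, Erd\H os and S\'os~\cite{AES}]\label{aes}
Let $r\ge2$. A graph on $N$ vertices with no $(r+1)$-clique and with minimum degree greater than $\frac{3r-4}{3r-1}N$ is $r$-partite.
\end{theorem}

\subsection{Results}
We first determine the covering threshold of $K_4$ in the whole range.

\begin{theorem}\label{k4}
For every $n\ge4$,
\[c_2(n,K_4)=\begin{cases}\left\lfloor\frac{2n-5}{3}\right\rfloor+1&\text{if }n\in\{5,8,11\},\\[3pt]
\left\lfloor\frac{2n-5}{3}\right\rfloor&\text{otherwise.}\end{cases}\]
\end{theorem}

Next we find how large the codegree must be to force a tripartite structure around an uncovered vertex. The constant $1/429$ above is replaced by $2/3-9/14=1/42$, which is optimal.

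\begin{theorem}\label{stab}
Let $G$ be a $3$-graph on $n\ge25$ vertices with $\delta_2(G)>(9n-15)/14$. If $x$ is not covered by $K_4$, then $G_x$ is tripartite.

Conversely, for every $n\ge 29$ with $n\equiv1\pmod{28}$ there is an $n$-vertex $3$-graph with minimum codegree $\lfloor(9n-15)/14\rfloor$ and an uncovered vertex whose link graph has $\Omega(n^4)$ $4$-cliques.
\end{theorem}

It follows that the list of extremal configurations in~\cite{FZ} is complete already for $n\ge54$ (Corollary~\ref{ext}). Our third result answers the first case of the question from~\cite{FZ} on covering all but a fixed number of vertices.

\begin{theorem}\label{two}
For every $n\ge5$,
\[\left\lfloor\frac{3n-6}{5}\right\rfloor\le c_2^*(n,K_4)\le\left\lfloor\frac{3n-4}{5}\right\rfloor.\]
In particular, $c_2^*(n,K_4)=\lfloor(3n-6)/5\rfloor$ whenever $n\equiv1,2,4\pmod5$.
\end{theorem}

Finally, we obtain an exact threshold for $K_6$.

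\begin{theorem}\label{k6}
For every $n\ge6$ we have $\left\lfloor\frac{8n-17}{9}\right\rfloor\le c_2(n,K_6)\le\left\lfloor\frac{8n-13}{9}\right\rfloor$, so that $c_2(K_6)=\frac89$. Moreover, for every $n\ge1140$,
\[c_2(n,K_6)=\left\lfloor\frac{8n-17}{9}\right\rfloor.\]
\end{theorem}

The new part of Theorem~\ref{k6} is the upper bound. The lower bound is the blow-up construction of~\cite{FZ} applied to the affine plane of order $3$, which is also used for the vertex-degree problem in~\cite{FMZ}.

Theorems~\ref{k4} and~\ref{stab} are proved in Section~\ref{s:k4}, Theorem~\ref{two} in Section~\ref{s:two}, and Theorem~\ref{k6} in Section~\ref{s:k6}. Section~\ref{s:end} lists some open problems.

\section{The covering codegree threshold for $K_4$}\label{s:k4}
In this section and the next, `uncovered' refers to $K_4$. A vertex $x$ is uncovered if and only if every triangle of $G_x$ is a non-edge of $G$. This turns the problem into one about graphs; the analogous reduction for vertex degrees appears in~\cite{FMZ}.

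Given a graph $L$, let $G(L)$ be the $3$-graph on $V(L)\cup\{x\}$ in which $x$ has link graph $L$, and a triple of $V(L)$ is an edge unless it is a triangle of $L$. Say that a graph has \emph{property $P_d$} if its maximum degree is at most $d$ and any two non-adjacent vertices have at most $d$ common non-neighbours. This property passes to induced subgraphs.

\begin{lemma}\label{red}
Let $d\ge1$. There is an $n$-vertex $3$-graph with deficiency at most $d$ and an uncovered vertex if and only if some graph on $n-1$ vertices has property $P_d$.
\end{lemma}
\begin{proof}
Suppose that $\df(G)\le d$ and $x$ is uncovered, and let $H$ be the complement of $G_x$. The degree of $a$ in $H$ is $|D(x,a)|$. If $a,b$ are non-adjacent in $H$, their common non-neighbours lie in $D(a,b)$. So $H$ has property $P_d$.

Conversely, let $H$ have property $P_d$ and let $L$ be its complement. In $G(L)$ the vertex $x$ is uncovered, and $D(x,a)$ is the neighbourhood of $a$ in $H$. If $ab\in E(H)$ then $D(a,b)=\{x\}$. Otherwise $D(a,b)$ is the set of common non-neighbours of $a$ and $b$ in $H$. Hence $\df(G(L))\le d$.
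\end{proof}

\begin{proposition}\label{order}
The largest order of a graph with property $P_d$ is $3d+1$ for $d\in\{1,2,3\}$, and $3d$ for $d\ge4$.
\end{proposition}

This determines the Ramsey number of a star with $d+1$ edges versus a book with $d+1$ triangles; see~\cite{EFRS} for earlier work on trees versus books.

Proposition~\ref{order} implies Theorem~\ref{k4}. Indeed, a $3$-graph on $n\ge4$ vertices with an uncovered vertex has positive deficiency. By Lemma~\ref{red} and Proposition~\ref{order}, the least possible deficiency is $\lceil(n-1)/3\rceil$, except that it is one smaller when $n-1\in\{4,7,10\}$. It remains to note that $n-2-\lceil(n-1)/3\rceil=\lfloor(2n-5)/3\rfloor$.

\subsection{Lower bound}
\begin{proof}[Proof of the lower bound in Proposition~\ref{order}]
The disjoint union of three $d$-cliques has property $P_d$; this gives the construction of~\cite{FZ}. For $d=1$ take two disjoint edges. For $d=2$ take the $7$-cycle, in which two non-adjacent vertices have one or two common non-neighbours. For $d=3$ take the Petersen graph. It is $3$-regular and two non-adjacent vertices have exactly one common neighbour, so they have $10-2-5=3$ common non-neighbours.
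\end{proof}

\subsection{Upper bound}
\begin{proof}[Proof of the upper bound in Proposition~\ref{order}]
Let $H$ be a graph on $N$ vertices with property $P_d$. It suffices to rule out $N=3d+2$ for $d\ge1$, and $N=3d+1$ for $d\ge4$. In both cases every vertex has a non-neighbour, and any two non-adjacent vertices $a,b$ satisfy
\begin{equation}\label{pair}
|\Gamma(a)|+|\Gamma(b)|-|\Gamma(a)\cap\Gamma(b)|\ge N-2-d.
\end{equation}

If $N=3d+2$, then~\eqref{pair} shows that $H$ is $d$-regular and that non-adjacent vertices have no common neighbour. So $H$ is a disjoint union of $(d+1)$-cliques. This is impossible, since $d+1$ does not divide $3d+2$.

Now let $N=3d+1$ and $d\ge4$. By~\eqref{pair}, all degrees are at least $d-1$, and
\begin{equation}\label{mu}
\text{two non-adjacent vertices have at most one common neighbour.}
\end{equation}
Moreover, a vertex of degree $d-1$ shares no neighbour with any of its non-neighbours, so its component is a $d$-clique. There is at most one such component, because~\eqref{pair} forces any two vertices of degree $d-1$ to be adjacent. All other components are $d$-regular. As $d+1$ divides neither $3d+1$ nor $2d+1$, some $d$-regular component $C$ is not complete.

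Let $v\in C$. By~\eqref{mu}, $\Gamma(v)$ contains no induced path on three vertices. It is therefore a disjoint union of cliques, of sizes $s_1\ge\dots\ge s_k$ say, and $k\ge2$ because $C$ is not complete. A vertex of the $i$th clique has $d-s_i$ neighbours outside $\Gamma(v)\cup\{v\}$. By~\eqref{mu}, none of the $2d$ outside vertices is counted twice, so
\[\sum_{i=1}^k s_i(d-s_i)\le2d.\]
If $s_1\le d-2$, the left side is at least $2d$, with equality only if every $s_i$ equals $d-2$. Hence each $v\in C$ is of one of two types:
\begin{enumerate}
\item[(I)] $(s_1,\dots,s_k)=(d-1,1)$;
\item[(II)] $d=4$, $(s_1,\dots,s_k)=(2,2)$, and all $13$ vertices of $H$ are within distance $2$ of $v$.
\end{enumerate}
If all vertices of $C$ have type II, then $C$ has $13$ vertices, each in exactly two triangles. This is impossible, as $3$ does not divide $26$.

So some vertex has type I. Such a vertex lies in a unique $d$-clique, and its one remaining edge lies in no triangle. A vertex of type II lies in no $d$-clique, and all its edges lie in triangles. Thus every neighbour of a vertex of type I has type I. It follows that $C$ is partitioned into $d$-cliques, and that the remaining edges form a perfect matching. Two matching edges between the same two cliques would violate~\eqref{mu}. Hence there are at least $d+1$ cliques, and $3d+1\ge d(d+1)$, a contradiction.
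\end{proof}

\subsection{Stability and extremal configurations}
\begin{proof}[Proof of Theorem~\ref{stab}]
Put $N=n-1$ and $d=\df(G)$. The codegree hypothesis is equivalent to $5N>14d+8$.

Suppose that $S$ is a $4$-clique in $G_x$. Give weight $2$ to each of the four sets $D(x,a)$ with $a\in S$, and weight $1$ to each of the six sets $D(a,b)$ with $a,b\in S$. A vertex of $G_x$ outside $S$ with exactly $k$ neighbours in $S$ lies in sets of total weight at least
\[2(4-k)+\binom k2\ge5.\]
Each vertex of $S$ lies in three of the sets $D(a,b)$. Therefore $5(N-4)+12\le14d$, contrary to the hypothesis. So $G_x$ has no $4$-clique. For $n\ge25$ its minimum degree exceeds $(9n-15)/14\ge5N/8$, and Theorem~\ref{aes} shows that it is tripartite.

For the converse we use a blown-up product of complete graphs, a standard type of example for book problems. Let $n=28t+1$. Define $L$ on $\{1,\dots,4\}\times\{1,\dots,7\}\times\{1,\dots,t\}$ by joining two vertices when they differ in both of the first two coordinates. Then $L$ is $18t$-regular, each edge lies in $10t$ triangles, and there are $\Omega(t^4)$ $4$-cliques. Hence $\df(G(L))=10t$ and $\delta_2(G(L))=18t-1=\lfloor(9n-15)/14\rfloor$.
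\end{proof}

\begin{corollary}\label{ext}
Let $n\ge54$ and $d=\lceil(n-1)/3\rceil$. Let $G$ be an $n$-vertex $3$-graph with $\delta_2(G)=c_2(n,K_4)$ and an uncovered vertex $x$. Then $G\subseteq G(L)$ for a tripartite graph $L$ whose parts $V_1,V_2,V_3$ have size at most $d$, and in which each vertex of $V_i$ has at most $d+1-|V_i|$ non-neighbours outside $V_i$.
\end{corollary}
\begin{proof}
Take $L=G_x$, so that $G\subseteq G(L)$. We have $\df(G)=d$ and $\delta_2(G)\ge(2n-7)/3>(9n-15)/14$. So $L$ is tripartite by Theorem~\ref{stab}. The bound on non-neighbours is the inequality $|D(x,a)|\le d$, and it gives $|V_i|\le d+1$.

Suppose that $|V_3|=d+1$, say. Then $V_3$ is completely joined to $V_1\cup V_2$, so an edge $ab$ inside $V_1\cup V_2$ would have $|D(a,b)|>d$. Hence $V_1\cup V_2$ is independent, and $3d-2\le n-1\le2d+2$. This is false, since $d\ge18$.
\end{proof}

The $3$-graphs $G(L)$ in Corollary~\ref{ext} are the configurations called $F_1(\mathcal E,n)$ and $F_1'(\mathcal E,n)$ in~\cite{FZ}.

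\section{Covering all but one vertex}\label{s:two}
\subsection{Lower bound}
\begin{lemma}\label{RB}
Let $d\ge2$ and $k=\lfloor d/2\rfloor$. On a set of $d+k+1$ vertices there are edge-disjoint triangle-free graphs $R$ and $B$, each of minimum degree at least $k$, whose union has maximum degree at most $d$.
\end{lemma}
\begin{proof}
First let $d=2k$, and take the vertex set $\mathbb Z_{3k+1}$. Let $R$ consist of the pairs at cyclic distance greater than $k$. It is $k$-regular. It is triangle-free, since one of the three arcs determined by three vertices has length at most $k$.

Let $B$ consist of the pairs whose cyclic distance is odd and at most $k$. It is triangle-free, since a sum of three odd integers in $[-k,k]$ is not divisible by $3k+1$. If $k$ is even, $B$ is $k$-regular. If $k$ is odd, it becomes $k$-regular when we delete the perfect matching $\{0,1\},\{2,3\},\dots$.

For $d=2k+1$, take the graphs just constructed and add a new vertex with the same $R$-neighbours and $B$-neighbours as $0$.
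\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{two}]
Put $d=\lceil2(n-2)/5\rceil\ge2$. Take $R$ and $B$ from Lemma~\ref{RB}, on a vertex set $W$. Add a set $U$ of $d-1$ new vertices and two further vertices $x,y$. Let $G$ contain all triples except the following, where $u,u'\in U$ and $w,w'\in W$:
\begin{itemize}
\item $xyu$, $xuu'$ and $yuu'$;
\item $xww'$ when $ww'\notin R$, and $yww'$ when $ww'\notin B$;
\item $uww'$ when $ww'\in R\cup B$.
\end{itemize}
A copy of $K_4$ containing both $x$ and $y$ would need a pair in $R\cap B$, so there is none. Every triangle of $G_x-y$ has the form $uww'$ with $ww'\in R$, and is therefore a non-edge. The same holds for $G_y-x$ and $B$. Thus $x$ and $y$ are both uncovered.

The sets $D(x,y)$, $D(x,u)$ and $D(y,u)$ have size $d-1$. The sets $D(x,w)$, $D(y,w)$ and $D(u,w)$ have size at most $d$ by Lemma~\ref{RB}. Finally $|D(u,u')|=2$, and $|D(w,w')|$ is $d$ or $2$ according as $ww'\in R\cup B$ or not. So $\df(G)\le d$.

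The $3$-graph $G$ has $\lfloor5d/2\rfloor+2\ge n$ vertices. Deleting surplus vertices other than $x$ and $y$, we obtain $c_2^*(n,K_4)\ge n-2-d=\lfloor(3n-6)/5\rfloor$.
\end{proof}

\subsection{Upper bound}
\begin{proof}[Proof of the upper bound in Theorem~\ref{two}]
Let $G=(V,E)$ have two uncovered vertices $x,y$. Put $d=\df(G)$, $V'=V\setminus\{x,y\}$ and $N=n-2$. The required inequality $\delta_2(G)\le(3n-4)/5$ is equivalent to $2N\le5d+2$. Suppose instead that
\begin{equation}\label{big}
2N\ge5d+3.
\end{equation}

Call a pair $ab$ in $V'$ \emph{red} if $xab\in E$ and \emph{blue} if $yab\in E$. Call it \emph{purple} if it is both red and blue, and \emph{blank} if it is neither. Every red triangle and every blue triangle is a non-edge of $G$.

Let $U=D(x,y)$ and $W=V'\setminus U$, so that $|W|\ge N-d>0$. No pair inside $W$ is purple, as it would form a $K_4$ with $x$ and $y$. For $u\in U$ we have $y\in D(x,u)$ and $x\in D(y,u)$, so each of these two sets has at most $d-1$ elements in $V'$.

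For $w\in W$, let $p(w)$ and $z(w)$ be the numbers of purple and blank pairs containing $w$. Then
\begin{equation}\label{purple}
p(w)=N-1-|D(x,w)\cup D(y,w)|\ge N-1-2d+z(w)>0.
\end{equation}
We first show that $z(w)$ is large.

\begin{claim}\label{blank}
Every $w\in W$ satisfies $2z(w)\ge3N-7d-2$.
\end{claim}
\begin{proof}
By~\eqref{purple} there is a purple pair $wu$, and necessarily $u\in U$. The vertices $w$ and $u$ have at least $N-2-d-(d-1)$ common red neighbours, and at least as many common blue neighbours. All of these lie in $D(w,u)$. By~\eqref{big} we have $2(N-2d-1)>d$, so some vertex $u'$ is a common neighbour in both colours. Thus $wuu'$ is a purple triangle, and $u'\in U$.

Consider the seven sets
\[D(x,u),\quad D(x,u'),\quad D(y,u),\quad D(y,u'),\quad D(w,u),\quad D(w,u'),\quad D(u,u').\]
Their intersections with $V'$ have total size at most $7d-4$. Each of $w,u,u'$ lies in one of them, since $wuu'\notin E$.

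Let $v$ be any other vertex of $V'$. As $\{y,u,u',v\}$ is not a $K_4$, we have
\[v\in D(y,u)\cup D(y,u')\cup D(u,u').\]
If $vw$ is red, then the sets $\{x,w,u,v\}$ and $\{x,w,u',v\}$ show that also
\[v\in D(x,u)\cup D(w,u)\qquad\text{and}\qquad v\in D(x,u')\cup D(w,u').\]
In that case $v$ lies in at least three of the seven sets. Exchanging $x$ and $y$ gives the same conclusion when $vw$ is blue. Hence $3(N-3)-2z(w)+3\le7d-4$, which is the claim.
\end{proof}

For $w\in W$, let $r(w)$ and $b(w)$ be the numbers of red and blue neighbours of $w$ in $W$. Set $\kappa=(9d-3N+2)/2$.

\begin{claim}\label{kappa}
Every $w\in W$ satisfies $r(w)\le\kappa$, $b(w)\le\kappa$ and $p(w)\ge\kappa$.
\end{claim}
\begin{proof}
The red neighbours of $w$ in $W$ and the blank neighbours of $w$ form disjoint subsets of $D(y,w)$. By Claim~\ref{blank}, $r(w)\le d-z(w)\le\kappa$, and likewise $b(w)\le\kappa$. By~\eqref{purple} and Claim~\ref{blank}, $p(w)-\kappa\ge4N-10d-3$, which is positive by~\eqref{big}.
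\end{proof}

We finish by double counting. For $w\in W$ put
\[q(w)=|D(x,w)\cap U|+|D(y,w)\cap U|.\]
For a purple pair $uw$ with $u\in U$ and $w\in W$, let $\ell(u,w)$ be the number of $v\in W\setminus\{w\}$ such that either $vw$ is red and $vu$ is not red, or $vw$ is blue and $vu$ is not blue.

Every $v\in W\setminus\{w\}$ lies in $D(x,w)$ or $D(y,w)$, and it lies in both if $vw$ is blank. If $vw$ is not blank and $v$ is not counted by $\ell(u,w)$, then $uvw$ is a red or blue triangle, so $v\in D(u,w)$. Consequently
\[3d\ge|D(x,w)|+|D(y,w)|+|D(u,w)|\ge2(|W|-1)-\ell(u,w)+q(w).\]
By~\eqref{big} we have $2(|W|-1)\ge2(N-d-1)>3d$, so $\ell(u,w)>q(w)$. Summing over the nonempty set of purple pairs between $U$ and $W$, and using Claim~\ref{kappa}, we get
\[\sum_{uw}\ell(u,w)>\sum_{w\in W}p(w)q(w)\ge\kappa\sum_{w\in W}q(w).\]
On the other hand, we may count the triples $(u,w,v)$ by choosing $v$ first. By Claim~\ref{kappa} again,
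\[\sum_{uw}\ell(u,w)\le\sum_{v\in W}\Bigl(|D(x,v)\cap U|\,r(v)+|D(y,v)\cap U|\,b(v)\Bigr)\le\kappa\sum_{v\in W}q(v).\]
This contradiction completes the proof.
\end{proof}

\section{The covering codegree threshold for $K_6$}\label{s:k6}
\subsection{Lower bound}
\begin{proof}[Proof of the lower bound in Theorem~\ref{k6}]
Any five points of the affine plane $\mathbb F_3^2$ contain a line. Otherwise each of their ten pairs would be completed to a line by one of the other four points. But the pairs completed by a given point are disjoint, so each point completes at most two.

Put $d=\lceil(n-1)/9\rceil$. Take a vertex $x$, and split the other $n-1$ vertices into classes of size at most $d$, indexed by $\mathbb F_3^2$. Let $G$ contain all triples except those of the form $xab$ with $a,b$ in the same class, and those meeting three distinct classes indexed by a line.

We have $|D(x,a)|\le d-1$. Also $|D(a,b)|=1$ if $a,b$ lie in the same class, and $|D(a,b)|\le d$ otherwise. A copy of $K_6$ containing $x$ would meet five distinct classes with no three on a line, so there is none. Hence $c_2(n,K_6)\ge n-2-d=\lfloor(8n-17)/9\rfloor$.
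\end{proof}

\subsection{Upper bound}
Let $G=(V,E)$ be a $3$-graph with $\df(G)\le d$ in which $x$ is not covered by $K_6$. Put $V'=V\setminus\{x\}$ and $N=|V'|$. For $a\in V'$ let $D_a=D(x,a)\cup\{a\}$, so that $|D_a|\le d+1$.

Call $S\subseteq V'$ \emph{good} if every triple of $S\cup\{x\}$ is an edge. The good pairs are the edges of $G_x$, and no $5$-set is good. For a good set $S$, let $A(S)$ be the set of $v\in V'\setminus S$ such that $S\cup\{v\}$ is good. Explicitly,
\begin{equation}\label{A}
A(S)=V'\setminus\Bigl(\bigcup_{a\in S}D_a\cup\bigcup_{ab\subseteq S}D(a,b)\Bigr).
\end{equation}
The next lemma applies the classical count of the books on the three sides of a triangle (compare~\cite{EFG,BN}) inside $A(ab)$.

\begin{lemma}\label{book}
Let $ab$ be a good pair and let $m=|A(ab)|$. Then $m\le6d+2$, and every $c\in A(ab)$ satisfies
\[|A(abc)|\le\max\{3d+1,\ 9d+2-m\}.\]
\end{lemma}
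\begin{proof}
Define a graph $J$ on $A(ab)$ by joining $c$ and $c'$ when $\{a,b,c,c'\}$ is good. The neighbourhood of $c$ in $J$ is
\[A(abc)=A(ab)\setminus\bigl(D_c\cup D(a,c)\cup D(b,c)\bigr),\]
so $J$ has minimum degree at least $m-3d-1$. Since no $5$-set is good, every triangle of $J$ is a non-edge of $G$. Thus each edge of $J$ lies in at most $d$ triangles.

Suppose that $c$ lies in no triangle of $J$. Then either $c$ is isolated, or its neighbourhood is disjoint from that of one of its neighbours. In both cases its degree is at most $3d+1$.

Suppose that $c$ lies in a triangle $T$. A vertex with $k$ neighbours in $T$ forms a triangle with $\binom k2$ sides of $T$, and $k\le1+\binom k2$. Summing over all vertices of $J$ shows that the three degrees in $T$ add up to at most $m+3d$. So the degree of $c$ is at most $m+3d-2(m-3d-1)=9d+2-m$.

This proves the second assertion. If $m>0$, it gives $m-3d-1\le\max\{3d+1,9d+2-m\}$, and hence $m\le6d+2$.
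\end{proof}

If $G_x$ has an edge $ab$, then~\eqref{A} and Lemma~\ref{book} give $N\le(3d+2)+(6d+2)$. If it has none, then $N\le d+1$. So in all cases
\begin{equation}\label{rough}
N\le9d+4.
\end{equation}
The exact result requires one more step.

\begin{proposition}\label{exact}
If $d\ge127$, then $N\le9d$.
\end{proposition}
\begin{proof}
Suppose not. After deleting vertices we may assume that $N=9d+1$.

Let $ab$ be a good pair. By Lemma~\ref{book} and~\eqref{A}, the union of $D_a$, $D_b$ and $D(a,b)$ has at least $3d-1$ elements. These sets have sizes at most $d+1$, $d+1$ and $d$, so
\begin{equation}\label{P1}
|D_a\cup D_b|\ge2d-1,\qquad|D_b\setminus D_a|\ge d-2,\qquad|D_a\cap D_b|\le3,
\end{equation}
and
\begin{equation}\label{P2}
|D(a,b)\setminus(D_a\cup D_b)|\ge d-3.
\end{equation}
Also $|A(ab)|\ge N-(3d+2)=6d-1$. So Lemma~\ref{book} gives $|A(abc)|\le3d+3$ for every good triple $abc$. The six sets removed in~\eqref{A} then have total size at most $6d+3$, while their union has size at least $6d-2$. In particular,
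\begin{equation}\label{T}
|D_c\cap D(a,b)|\le5\qquad\text{for every good triple }abc.
\end{equation}

\begin{claim}
The graph $G_x$ is $9$-partite.
\end{claim}
\begin{proof}
If $a_1,\dots,a_{10}$ formed a clique in $G_x$, then~\eqref{P1} would give
\[9d+1\ge|D_{a_1}\cup\dots\cup D_{a_{10}}|\ge2d-1+\sum_{i=3}^{10}\bigl(d-2-3(i-2)\bigr)=10d-125.\]
This is false for $d\ge127$. So $G_x$ has no $10$-clique. Its minimum degree is at least $8d>\frac{23}{26}(9d+1)$, and Theorem~\ref{aes} applies with $r=9$.
\end{proof}

One of the nine parts, say $Q$, has at least $d+1$ vertices. For $c\in Q$ we have $Q\subseteq D_c$, and therefore $D_c=Q$ and $|Q|=d+1$. Thus $Q$ is completely joined in $G_x$ to the other $8d$ vertices.

Fix $a\in V'\setminus Q$. For each $c\in Q$, apply~\eqref{P2} to the good pair $ac$. This yields at least $d-3$ vertices $b\in V'\setminus Q$ such that $ab$ is good and $c\in D(a,b)$. Since $(d+1)(d-3)>5\cdot8d$, some $b$ arises from at least six choices of $c$. For this $b$, the pair $ab$ is good and $|Q\cap D(a,b)|\ge6$.

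As $|Q|>|D(a,b)|$, we can pick $c\in Q\setminus D(a,b)$. Then $abc$ is good and $|D_c\cap D(a,b)|\ge6$, contradicting~\eqref{T}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{k6}]
Take $d=\df(G)$ and recall that $N=n-1$. By~\eqref{rough} we have $d\ge(n-5)/9$, so $\delta_2(G)\le(8n-13)/9$. If $n\ge1140$, the same inequality gives $d\ge127$. Proposition~\ref{exact} then yields $d\ge(n-1)/9$, that is, $\delta_2(G)\le(8n-17)/9$.
\end{proof}

\section{Concluding remarks}\label{s:end}
Two small gaps remain. For $n\equiv0,3\pmod5$ the bounds in Theorem~\ref{two} differ by $1$. The bounds in Theorem~\ref{k6} agree for $n\equiv0,1,6,7,8\pmod9$, but in the other residue classes they leave two possible values when $n<1140$. Theorem~\ref{k4} suggests that sporadic examples may occur there.

The construction in Section~\ref{s:two} extends to any fixed number $j$ of uncovered vertices. Take $X=\{x_1,\dots,x_j\}$ and sets $U,W$ with $|U|\sim\frac{j}{2j+1}n$ and $|W|\sim\frac{j+1}{2j+1}n$. Label the vertices of $W$ evenly by $\{0,1\}^j$, and assign each pair with distinct labels to a uniformly random coordinate in which the labels differ. With high probability this gives $j$ edge-disjoint bipartite graphs with all degrees $(1+o(1))(1-2^{-j})|W|/j$. Since $2^j\ge j+1$, random thinning produces subgraphs $R_1,\dots,R_j$ with all degrees $(1+o(1))|W|/(j+1)$.

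Now take as non-edges the triples of $X\cup U$ that meet $X$, the triples $x_iww'$ with $ww'\notin R_i$, and the triples $uww'$ with $ww'\in\bigcup_iR_i$. As before, no vertex of $X$ is covered by $K_4$, and the minimum codegree is $\bigl(\frac{j+1}{2j+1}+o(1)\bigr)n$.

\begin{question}
Fix $j\ge1$ and $\varepsilon>0$, and let $n$ be large. Does $\delta_2(G)\ge\bigl(\frac{j+1}{2j+1}+\varepsilon\bigr)n$ imply that fewer than $j$ vertices of $G$ are uncovered by $K_4$?
\end{question}

The answer is yes for $j=1$ by~\cite{FZ}, and for $j=2$ by Theorem~\ref{two}. We have not been able to settle any case with $j\ge3$. A positive answer for all $j$ would prove the conjecture of Czygrinow and Nagle.

\end{document}
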